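# Interfacial tension of Bose-Einstein condensate mixtures: a maximum principle and a compact formula with a uniform error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar interface between two immiscible Bose-Einstein condensates is studied in Gross-Pitaevskii (GP) theory, for arbitrary healing lengths $\xi_1,\xi_2$ and inter-species repulsion $K>1$. The interfacial tension is shown to equal the maximum of a concave functional. As a consequence it is convex in the healing lengths, and its deficit from the sum of the wall tensions is logarithmically convex in $\ln\xi_1$, $\ln\xi_2$ and $\ln K$. We propose a one-line algebraic formula for the tension and prove that the GP value differs from it by less than 4% for all parameters. The formula is exact on two curves and in three limits, and is within 0.32% along the wetting phase boundary. We also prove that the two known "tanh" interfaces are the only ones of their kind.

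## I. Introduction

Two condensates that repel each other strongly enough are separated by an interface, whose tension governs domain shapes, capillary waves and wetting. Such mixtures have been prepared with both weak and strong segregation [1,2], so the tension is needed over a wide range of parameters.

GP theory supplies it only piecewise. Weak segregation was treated by Ao and Chui [3] and Barankov [4]. Van Schaeybroeck [5] assembled expansions for four regimes. These are accurate where they apply, but they carry no error bounds and leave part of the parameter plane uncovered. Rigorous asymptotic results are given in [6,7]. Profiles of "tanh" type are known at two points, found by Malomed *et al.* [8] and by Indekeu *et al.* [9].

Reference [9] also introduced a formula for all parameters, the double-parabola approximation (DPA). It was refined to a triple-parabola approximation (TPA) [10] and extended to three components [11]. Both DPA and TPA give twice the true tension for $\xi_1=\xi_2$ and $K\downarrow1$. For $K\to\infty$ they are too large by 50% and 18%, respectively. Both have the form $F(K)(\xi_1+\xi_2)$, and by Barankov's law every formula of that form is wrong by at least 14% somewhere.

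Two things are therefore missing: i) a formula with guaranteed accuracy for all parameters, and ii) an answer to whether more "tanh" interfaces exist. We provide both. The formula, with $P_0$ the bulk pressure, is

$$\gamma^*_{12}=\frac{4\sqrt2}{3}P_0\left[\xi_1+\xi_2-\sqrt{\epsilon^2(\xi_1^2+\xi_2^2)+2\epsilon\,\xi_1\xi_2}\,\right],\qquad \frac1\epsilon=\sqrt K+\sqrt{\frac{K-1}{2}}. \tag{1}$$

Section II sets up the theory and Section III treats exact solutions. Section IV establishes the maximum principle. Section V proves the error bound for (1), Section VI applies the results to wetting, and Section VII concludes.

## II. Gross-Pitaevskii framework

### A. Interfacial tension

Let $u,v$ be the order parameters divided by their bulk values, and let $x=z/\sqrt2$, with $z$ normal to the interface. At two-phase coexistence the excess grand potential per unit area [5,9] is $\gamma_{12}=\frac{4\sqrt2}{3}P_0\,\sigma$, where

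$$\sigma=\min\frac34\int\left(\xi_1^2u'^2+\xi_2^2v'^2+U\right)dx, \tag{2}$$

$$U=(1-u^2)^2+(1-v^2)^2-1+2Ku^2v^2=(1-u^2-v^2)^2+4k^2u^2v^2 .$$

Here $k=\sqrt{(K-1)/2}$, and $(u,v)$ runs from $(0,1)$ at $x=-\infty$ to $(1,0)$ at $x=+\infty$. The minimum is attained [12], and we may take $u,v\ge0$. A minimizer obeys

$$\xi_1^2u''=2u(u^2+Kv^2-1),\qquad \xi_2^2v''=2v(v^2+Ku^2-1), \tag{3}$$

with first integral $\xi_1^2u'^2+\xi_2^2v'^2=U$.

The function $\sigma$ is symmetric and homogeneous of degree one in $\xi_1,\xi_2$. In the same units the hard-wall tensions are $\xi_1$ and $\xi_2$. We call $D=\xi_1+\xi_2-\sigma$ the deficit.

### B. Monotonicity of the profiles

We recall the standard argument. Let $(\tilde u,\tilde v)$ be a translate of a minimizer $(u,v)$. The pairs $(\max(u,\tilde u),\min(v,\tilde v))$ and $(\min(u,\tilde u),\max(v,\tilde v))$ satisfy the boundary conditions. The sum of their energy densities is at most that of the original pairs, because only the term $2Ku^2v^2$ changes and it does not increase.

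Both new pairs are thus minimizers, and hence analytic solutions of (3). It follows that $u-\tilde u$ and $v-\tilde v$ never change sign. By the boundary conditions and analyticity, $u$ is strictly increasing and $v$ is strictly decreasing.

## III. Exact solutions for interfacial profiles

### A. Three solvable curves

We shall use the following exact values:

$$\sigma=\xi_1\ \text{ if }k=\frac{\xi_1}{\xi_2},\qquad \sigma=\xi_2\ \text{ if }k=\frac{\xi_2}{\xi_1},\qquad \sigma=\xi_1-\xi_2\ \text{ if }3k=\frac{\xi_1}{\xi_2}-\frac{\xi_2}{\xi_1}. \tag{4}$$

We claim no novelty for them. On the first two curves, (2) is the scalar field model of Refs. [13]. The third is the wetting phase boundary of [5,14], and its superpotential is of the irrational type studied in [15]. A short verification follows.

Suppose $W_u^2/\xi_1^2+W_v^2/\xi_2^2=U$. Completing squares in (2) gives $\sigma\ge\frac32[W(1,0)-W(0,1)]$. Equality holds if the flow $u'=W_u/\xi_1^2$, $v'=W_v/\xi_2^2$ joins the two bulk points.

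On the first curve take $W=\xi_1u(1-u^2/3-v^2)$. The flow is $\xi_1u'=1-u^2-v^2$, $\xi_2v'=-2kuv$. One unstable orbit of the saddle $(0,1)$ enters the unit square and cannot leave it. Since $W$ increases along this orbit, it ends at $(1,0)$. The second curve follows by symmetry.

On the third curve put $(\xi_1u,\xi_2v)=\rho(\cos\vartheta,\sin\vartheta)$ and take $W=\rho\,[1-(u^2+v^2)/3]$. The flow is $\rho'=1-u^2-v^2$, $\rho\vartheta'=-2kuv$. The unstable orbit of $(0,1)$ stays in $\xi_2\le\rho\le\xi_1$ while $\vartheta$ falls to zero, so it too ends at $(1,0)$.

### B. There is no third "tanh" solution

**Theorem 1.** *Suppose the densities $u^2$ and $v^2$ of an interface are rational functions of $\tanh(cx/2)$ for some $c>0$. Then either $K=3$ and $\xi_1=\xi_2$, or $K=3/2$ and $\xi_1/\xi_2\in\{2,1/2\}$.*

By the uniqueness proved in Section IV, these interfaces are those of [8] and [9]. They sit at the intersections of the curves (4) and their mirror images.

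*Proof.* We combine local singularity analysis with the residue theorem, a method familiar from [16]. Continue the densities to complex $x$. The functions $u''/u$ and $v''/v$ have at most double poles, so by (3) and $K\ne1$ the same holds for $u^2$ and $v^2$. At a pole $x_0$, with $X=x-x_0$, write

$$u^2=a_2X^{-2}+a_1X^{-1}+\cdots,\qquad v^2=b_2X^{-2}+b_1X^{-1}+\cdots .$$

The residue theorem in the variable $e^{cx}$, together with the boundary values, gives

$$\sum a_1=-\sum b_1=1/c, \tag{5}$$

where the sums run over one period strip.

The first of Eqs. (3) yields the following relations, and the second yields their mirror images:

- If $a_2\ne0$, then $a_2+Kb_2=\xi_1^2$ and $2a_2(a_1+Kb_1)=-\xi_1^2a_1$.
- If $a_2=0$ and $a_1\ne0$, then $8Kb_2=3\xi_1^2$.

Put $R=\xi_1^2/\xi_2^2$. A pole with $(a_1,b_1)\ne(0,0)$ is then of one of three types.

1. If $a_2b_2\ne0$, adding the two relations for the residues gives $b_1=-Ra_1$. Substituting back gives $K^2+3=2K(R+1/R)$.
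2. If $a_2=0$, then $b_2=\xi_2^2$, $b_1=-\frac23Ka_1$ and $R=8K/3$.
3. If $b_2=0$, the mirror image of type 2 holds, with $1/R=8K/3$.

Types 2 and 3 exclude each other. Type 1 together with either of them would force $K^2=27/52<1$. So only one type occurs, and (5) requires $b_1=-a_1$. Type 1 gives $R=1$, $K=3$. Types 2 and 3 give $K=3/2$, $R=4^{\pm1}$. ∎

## IV. A maximum principle for the interfacial tension

### A. Separable potentials

The DPA replaces $U$ by a potential in which the condensates decouple. We do the same, but require the replacement to lie below $U$. Call two continuous functions $p,q\ge0$ on $[0,1]$ *admissible* if

$$p(u)+q(v)\le U(u,v)\qquad\text{for all }0\le u,v\le1,$$

and set $A=\frac32\int_0^1\sqrt p\,du$ and $B=\frac32\int_0^1\sqrt q\,dv$. Admissibility involves $K$ but not the healing lengths.

**Theorem 2.** *For all $K>1$ and $\xi_1,\xi_2>0$,*

$$\sigma=\max_{(p,q)\ \mathrm{admissible}}(\xi_1A+\xi_2B). \tag{6}$$

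*The minimizer of (2) is unique up to translation, and it is the only solution of (3) with strictly monotone profiles joining the bulk points.*

*Proof.* For a minimizer and any admissible pair,

$$\sigma\ge\frac34\int\left(\xi_1^2u'^2+p+\xi_2^2v'^2+q\right)dx\ge\xi_1A+\xi_2B. \tag{7}$$

Now take any strictly monotone solution joining the bulk points. Define $p(u(x))=\xi_1^2u'(x)^2$ and $q(v(x))=\xi_2^2v'(x)^2$, with value zero at the end points. Consider

$$H(x,\tilde x)=U(u(x),v(\tilde x))-p(u(x))-q(v(\tilde x)).$$

The first integral gives $H(x,x)=0$, and (3) gives

$$\partial_xH=4K\,u(x)u'(x)\,[v(\tilde x)^2-v(x)^2].$$

This has the sign of $x-\tilde x$, so $H>0$ off the diagonal. The pair is therefore admissible. The energy of the solution equals $\xi_1A+\xi_2B$, so by (7) the solution is a minimizer and (6) holds.

With this pair, any other minimizer gives equality in (7). It therefore follows the same orbit with the same velocity, and is a translate. ∎

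Problem (6) maximizes a concave functional under linear constraints. Every admissible pair certifies a lower bound, just as every trial profile certifies an upper bound. The closest related idea we know is the displacement convexity of front energies, found for nonlocal models by Carlen *et al.* [17]. Uniqueness for $\xi_1=\xi_2$ was proved in [7].

### B. Convexity

**Theorem 3.**

*(a) $\sigma$ is convex in $(\xi_1,\xi_2)$.*

*(b) $\sigma^2$ is concave in $(\xi_1^2,\xi_2^2)$.*

*(c) $\ln D$ is jointly convex in $(\ln\xi_1,\ln\xi_2,\ln K)$.*

*Proof.* (a) By (6), $\sigma$ is a maximum of linear functions.

(b) Optimizing a dilation of $x$ in (2) gives

$$\sigma^2=\frac94\min\int(\xi_1^2u'^2+\xi_2^2v'^2)\,dx\int U\,dx, \tag{8}$$

which is a minimum of linear functions of $(\xi_1^2,\xi_2^2)$.

(c) We recast (6) as a geometric program in the sense of [18]. Write $p=(1-u^2)^2-\Phi(u)$ and $q=(1-v^2)^2-\Psi(v)$. For the optimal pair, (3) gives $d\Phi/dx=-4Kuu'v^2$. Hence $\Phi$, and likewise $\Psi$, decreases strictly from 1 to 0 on $[0,1]$.

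Let $\hat u(\varphi)$ and $\hat v(\psi)$ be the inverse functions. For any such pair of decreasing bijections, admissibility is equivalent to

$$\hat u(\varphi)^2\le1-\sqrt\varphi,\qquad \hat v(\psi)^2\le1-\sqrt\psi,\qquad 2K\,\hat u(\varphi)^2\hat v(\psi)^2\ge1-\varphi-\psi .$$

These conditions are preserved under weighted geometric means of $(\hat u,\hat v,K)$. Exchanging the order of integration gives

$$1-A=\frac34\int_0^1d\varphi\int_0^{\hat u(\varphi)}\frac{du}{\sqrt{(1-\sqrt\varphi-u^2)(1+\sqrt\varphi-u^2)}}=\sum_{n\ge0}\int_0^1c_n(\varphi)\,\hat u(\varphi)^{2n+1}d\varphi,$$

where all $c_n>0$. The same formula holds for $1-B$.

Take the optimal pairs for two parameter sets, with deficits $D_0$ and $D_1$. Form the geometric means of the pairs and of the parameters, with weights $1-\theta$ and $\theta$. Then (6) and Hölder's inequality give

$$D\le\xi_1(1-A)+\xi_2(1-B)\le D_0^{1-\theta}D_1^{\theta}.\qquad∎$$

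### C. Limit of a vanishing healing length

Every admissible pair has $B\le1$ and $p\le p_0$, where

$$p_0=\min_vU=(1-u^2)^2-\max(1-Ku^2,0)^2 .$$

The pair $(p_0,0)$ is itself admissible. An elementary integration gives $A=1-2(\sqrt K-k)/(K+1)=1-\epsilon$ for it. Hence

$$\sigma\to\xi_1(1-\epsilon)\qquad\text{as }\xi_2\to0. \tag{9}$$

This is a compact form of the leading term found in [5].

## V. A compact formula for the interfacial tension

From now on we set $\xi_1=1$ and $\xi_2=r\le1$, without loss of generality. We write $\sigma^*=1+r-D^*$ for the square bracket in (1), so that $D^{*2}=\epsilon^2(1+r^2)+2\epsilon r$.

**Theorem 4.** *For all $K>1$ and all healing lengths, $0.96<\gamma_{12}/\gamma_{12}^*<1.04$.*

### A. Comparison with exact results

At fixed $k$ the tension is known at three *nodes*:

- $r=0$, by (9);
- $r=r_B\equiv\min(k,1/k)$, where $D=\sqrt{r/k}$ by (4);
- $r=w$, defined by $3k=1/w-w$, where $D=2w$ by (4).

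We have $w\le1/2$ and $w\le r_B$ when $k\ge1/2$, and the reverse inequalities when $k\le1/2$.

Formula (1) is exact at $r=0$. Since $(1+k^2)\epsilon^2+2k\epsilon=1$, it satisfies

$$kD^{*2}-r=\epsilon^2(k-r)(1-kr), \tag{10}$$

so it is also exact at $r_B$.

For $K\downarrow1$ it reduces to Barankov's law, $\sigma\simeq k(1+r+r^2)/(1+r)$. For $K\to\infty$ it tends to the sum of the wall tensions with the correct $K^{-1/4}$ singularity, which DPA and TPA miss. The amplitude is 2.041, compared with the known 2.056 [5,9].

At the third node put $g=\sqrt{2+w^2}$, $h=\sqrt{1+2w^2}$ and $N=1-w^2+gh$. Then $\epsilon=3w/N$ and $3g^2-N^2=(1-w^2)(g-h)^2$, so (10) becomes

$$D^{*2}=4w^2(1+\eta),\qquad \eta=\frac{(1-4w^2)(g-h)^2}{4N^2}.$$

The function $N$ increases from $1+\sqrt2$ to 3, and $N(1/2)=2.5871\ldots$. From $gh\ge\sqrt2(1+w^2)$ we get $N'\le0.77$ for $w\le1/2$. Hence

$$N\ge2.202+0.77\,w\qquad(w\le1/2). \tag{11}$$

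Also $g+h\ge\sqrt3(1+w)$, so $g-h\le(1-w)/\sqrt3$ and

$$\frac{w|\eta|}{1-w}\le\frac{w(1-w)|1-4w^2|}{12N^2}.$$

The numerator on the right is at most $9/64$ for $w\le1/2$ and at most $1/4$ for $w\ge1/2$. Since $\sigma^*/\sigma=1-2w(\sqrt{1+\eta}-1)/(1-w)$, we find at $r=w$

$$0.9979\le\sigma^*/\sigma\le1\quad(k\ge\tfrac12),\qquad 1\le\sigma^*/\sigma\le1.0032\quad(k\le\tfrac12). \tag{12}$$

### B. Proof of the error bound

The convexity laws confine $\sigma$ between the nodes. Let $r_-$ and $r_+$ be the smaller and the larger of $r_B$ and $w$, and put $G=1-\epsilon$.

We need two forms of (1). The first is

$$\sigma^*=G+\frac{(1-\epsilon^2)r^2}{r+\epsilon+D^*}\ \ge\ G\left[1+\frac{(1+\epsilon)r^2}{2(r+\epsilon)}\right], \tag{13}$$

and the last bracket decreases with $\epsilon$.

For the second, put $\delta=(1-r)/(1+r)$ and $f=\sigma/(1+r)$. By Theorem 3(a), $f$ is an even convex function of $\delta$. Its counterpart for (1) is $f^*=1-y$, where

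$$y^2=\frac\epsilon2(1+\epsilon-G\delta^2),\qquad \epsilon\le y\le1-\frac34G,\qquad \frac{d^2f^*}{d\delta^2}=\frac{\epsilon^2(1-\epsilon^2)}{4y^3}. \tag{14}$$

Steps 1–3 give the upper bound for $r\le r_+$, Steps 4–5 give the lower bound there, and Steps 6–7 give both bounds for $r\ge r_+$.

**1. Upper bound for $k\le1/5$.** The trial orbit $u^2+v^2=1$, traversed at optimal speed, gives $\sigma\le k[1+r^2/(1+r)]$. By (13), $\sigma^*\ge G[1+r^2/(1+r)]$. Moreover,

$$\frac kG=1+k\left(1-\frac{2}{1+2k+\sqrt K}\right), \tag{15}$$

which is below 1.037 for $k\le1/5$.

**2. Upper bound for $k\ge1/5$ and $r\le r_-$.** Convexity gives $\sigma\le G(1+\beta r)$, the chord through the exact values at $0$ and $r_-$.

For $k\le1/2$, $\beta$ is the bracket in (15), so $\beta\le0.38$. For $k\ge1/2$, $\beta=(3-N)/(N-3w)$, and (11) again gives $\beta\le0.38$.

Since $\epsilon\le0.81$, by (13) it suffices to show that

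$$1+0.38\,r<1.04\left[1+\frac{0.905\,r^2}{r+0.81}\right].$$

This reads $0.5612r^2-0.2678r+0.0324>0$, which holds because the discriminant is negative.

**3. Upper bound for $k\ge1/5$ and $r_-\le r\le r_+$.** Let $\Delta$ be the length of this interval in $\delta$, and let $y_m$ be the minimum of $y$ on it. The function $f$ lies below its chord. By (14), the chord of $f^*$ exceeds $f^*$ by a relative amount of at most

$$e=\frac{\Delta^2\epsilon^2(1+\epsilon)}{24\,y_m^3}.$$

For $k\le1/2$ we have $\Delta\le0.52$ and $y_m\ge\epsilon>0.579$, so $e<0.031$.

For $k\ge1/2$, (12) gives $y_m\ge Y\equiv2w/(1+w)$. Also $\epsilon\le0.58$, and $\epsilon/Y\le7/8$ by (11). We claim that $\Delta^2/Y\le0.63$. If $k\le1$, this follows from $\Delta\le1-Y$ and $Y\ge0.464$. If $k\ge1$, then $w\le0.303$ and

$$\frac{\Delta^2}{Y}=\frac{2w(2+w^2)^2}{(1+w)(1+3w-w^2)^2}\le\frac{8.76\,w}{1+7w+12w^2}\le0.63 .$$

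Hence $e<0.032$. Including the node error (12), we get $\sigma<1.035\,\sigma^*$ in both cases.

**4. Lower bound for $r\le w$.** Note that $w\le\epsilon$, because $N\le3$. Both $(r+\epsilon)/\sqrt r$ and $D^*/\sqrt r$ decrease for $r\le\epsilon$. By (13), $(\sigma^*-G)/r^{3/2}$ therefore increases there.

Put $\tau=\sqrt{r/w}$ and $\lambda=\sigma^*(w)/G-1$. From (13) and $D^*\ge\epsilon(1+r)$ we get $\lambda\le1/2$. The monotonicity just shown, and Theorem 3(b) with (12), give

$$\sigma^{*2}\le G^2(1+\lambda\tau^3)^2,\qquad(1.0032\,\sigma)^2\ge G^2\left[1+(2\lambda+\lambda^2)\tau^4\right].$$

The right-hand sides differ by $G^2\lambda\tau^3(1-\tau)[2-\lambda\tau(1+\tau)]$. This increases with $\lambda$ up to $\lambda=1/2$, where its maximum over $\tau$ is $0.0723\ldots G^2$. Thus $\sigma^*\le1.0032\sqrt{1.073}\,\sigma<1.04\,\sigma$.

**5. Lower bound for $k\ge1/2$ and $w\le r\le r_B$.** By its convexity and (12), $\sigma^*$ lies below the linear interpolant of the exact node values. By Theorem 3(b), $\sigma^2$ lies above the interpolant that is linear in $r^2$. With $R=r_B/w$ and $S=\sigma(r_B)/\sigma(w)$, the Cauchy–Schwarz inequality gives

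$$\frac{\sigma^{*2}}{\sigma^2}\le1+\frac{(S-1)(R-S)}{(S+1)(R+S)}.$$

The last fraction equals $(1-2w)^2/(1+4w)$ for $k\le1$ and $w/(4+w)$ for $k\ge1$. Both are largest at $k=1$, where they are below 0.071. Hence $\sigma>0.966\,\sigma^*$.

**6. Both bounds for $k\le2$ and $r\ge r_+$.** Here $0\le\delta\le\delta_+\le1/3$, where $\delta_+$ corresponds to $r_+$. Applying Theorem 3(a,b) to the nodes $\pm\delta_+$ gives

$$0\le\ln\frac{f(\delta_+)}{f(\delta)}\le\frac12\ln\frac{1+\delta_+^2}{1+\delta^2}\le\frac{\delta_+^2-\delta^2}{2}.$$

By (14),

$$\frac14\sqrt{\frac{2\epsilon}{1+\epsilon}}\le\frac{d\ln f^*}{d(\delta^2)}=\frac{\epsilon G}{4y(1-y)}\le\frac13 .$$

The left-hand side is at least 0.144 for $k\le2$ and at least 0.213 for $k\le1/2$. The node is exact for $k\ge1/2$ and obeys (12) otherwise. In either case $-0.04<\ln(\sigma/\sigma^*)\le1/27$, which lies within the claimed range.

**7. Both bounds for $k\ge2$ and $r\ge1/k$.** By Theorem 3(c) and symmetry, $\ln(D/\sqrt r)$ is even and convex in $\ln r$. With $D_s$ the deficit at $r=1$, this gives

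$$D_s\sqrt r\le D\le\sqrt{r/k}.$$

By (10),

$$\sqrt{1-\epsilon^2(k-1)^2}\le D^*\big/\sqrt{r/k}\le1 .$$

Since $\epsilon k\le\sqrt2-1$ and $1+r\ge2\sqrt r$, it follows that

$$\frac{\sigma^*-\sigma}{\sigma^*}\le\frac{0.09\,(1-1/k)^2}{2\sqrt k-1}\le0.03,$$

as one checks separately for $k\le4$ and $k\ge4$.

For the upper bound it suffices to prove

$$2-D_s<1.04\,(2-k^{-1/2}). \tag{16}$$

Insert in (8) the profiles $u=t-\mu s$, $v=1-t-\mu s$, where $t=1/(1+e^{-x})$ and $s=t(1-t)$. This gives

$$(2-D_s)^2\le\frac{3(5+\mu^2)}{5}\int_0^1s\left[(1+\mu-\mu^2s)^2+k^2(1-\mu+\mu^2s)^2\right]dt .$$

The right-hand side is below $1.493+0.074k^2$ for $\mu=3/4$, and equals $3(227+3k^2)/350$ for $\mu=1$. The square roots of these bounds are convex in $k$, whereas the right side of (16) is concave. It is therefore enough to check end points:

| $\mu$ | $k$ | $2-D_s$ is at most | right side of (16) is at least |
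|---|---|---|---|
| 3/4 | 2 | 1.338 | 1.344 |
| 3/4 | 3 | 1.470 | 1.479 |
| 1 | 3 | 1.476 | 1.479 |
| 1 | 4 | 1.5353 | 1.560 |

This proves (16) for $2\le k\le4$.

Finally, $D_s=1$ at $K=3$, and the last row gives $D_s\ge0.4647>11^{-0.32}$ at $K=33$. For $k\ge4$, Theorem 3(c) then yields

$$D_s\ge(3/K)^{0.32}\ge1.12\,\kappa^{1.28},\qquad\kappa=k^{-1/2}.$$

The minimum of $1.12\kappa^{1.28}-1.04\kappa$ is $-0.072\ldots>-0.08$, which gives (16). Theorem 4 is proved. ∎

## VI. Application to wetting phenomena

For partial wetting at a hard wall, Young's law with the single-condensate wall tensions [9,14] gives $\cos\theta=(1-r)/\sigma$. Formula (1) thus determines $\cos\theta$ to within 4% in closed form.

The results also explain two coincidences noted in [9]. The DPA tension, multiplied by 2/3, corresponds to $f=k/(1+k)$. By (4) this is the exact value at $r=r_B$, and $f$ is nondecreasing in $|\delta|$. Hence *the rescaled DPA is exact at $r=r_B$, an upper bound for $r>r_B$, and a lower bound for $r<r_B$.*

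This accounts for its agreement with GP theory at $K=3$, $r=1$. It also accounts for the meeting of the DPA and GP wetting boundaries at $K=3/2$, $r=1/2$, since that is where $w=r_B$.

## VII. Conclusion

We have obtained two results. i) The GP interfacial tension is the value of a concave maximum problem, and the resulting convexity laws give a proof that formula (1) is accurate to 4% for every mixture. ii) The two known "tanh" interfaces exhaust their class.

The constant 4% is probably far from optimal. The error is at most 0.32% on the wetting boundary. For the two $^{85}$Rb–$^{87}$Rb parameter sets of [2], the numerical values of $\gamma_{12}/(4P_0\xi_1)$ published in [5] are 0.434 and 0.415, and (1) gives 0.435 and 0.415. This suggests a uniform error below 0.5%, which we have not proved. At any given parameters, Eqs. (2) and (6) can certify the tension to any desired precision.
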